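\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\HI}{\mathrm{H}^\infty}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ov}{\overset}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
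\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Norm}[1]{\Big\Vert#1\Big\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Riesz transforms and Hodge-Dirac operators on forms of every degree for Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arhancet and Kriegler showed that the Hodge-Dirac operator of a Markov semigroup of Fourier multipliers, acting on forms of degree at most one, has a dimension free $\HI$ functional calculus on $\L^p$, provided that the group is weakly amenable and that a certain crossed product is QWEP. We extend this theorem to forms of every degree and to every discrete group, with optimal bounds. On forms of degree at most $k$, the calculus exists on each bisector of angle larger than $\frac12\arcsin|1-\frac2p|$ and has norm $O(k^{|1-2/p|})$, while the sign of the operator has norm $O(k^{|1/2-1/p|})$. The angle and both exponents are attained by the heat semigroup of the infinite torus. We also treat the untruncated Dirac operator on the fermionic crossed product. It has a bounded calculus for every cocycle of finite dimension $n$, with the sharp bound $O(n^{|1/2-1/p|})$. In infinite dimension its spectrum can be the whole complex plane if $p\neq2$.
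\end{abstract}

\tableofcontents

\section{Introduction}

The Riesz transforms of $\R^n$ are the components of the operator $d(-\Delta)^{-1/2}$, which sends functions to $1$-forms. By a theorem of Stein \cite{Ste2}, its $\L^p$-norm is bounded independently of $n$ for $1<p<\infty$. This operator is the lowest piece of the sign of the Hodge-Dirac operator $d+d^*$. The other pieces act on forms of higher degree and govern the Hodge decomposition in $\L^p$. They were studied by Bakry \cite{Bak} on manifolds, and by Iwaniec and Martin \cite{IM}, who raised the question of their dependence on the dimension. Since the work of Axelsson, Keith and McIntosh \cite{AKM}, such estimates are usually viewed as part of a bounded $\HI$ functional calculus for $d+d^*$. See \cite{NV} and \cite{Arh2} for Riemannian manifolds.

Junge, Mei and Parcet \cite{JMP} extended Stein's theorem to the von Neumann algebra $\VN(G)$ of a discrete group $G$. A Markov semigroup of Fourier multipliers on $\VN(G)$ has the form $\lambda_s\mapsto\e^{-t\psi(s)}\lambda_s$, where $\psi(s)=\norm{b(s)}^2$ for a $1$-cocycle $b$ with values in a real Hilbert space $H$. Its gradient is
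\begin{equation}
\partial_{\psi,q}(\lambda_s)\df s_q(b(s))\lambda_s .
\end{equation}
Here $s_q(h)$ is a $q$-Gaussian variable, $-1\le q\le1$, and the right-hand side lies in the $\L^p$-spaces of a crossed product $\Gamma_q(H)\rtimes G$. Let $\Omega_{\psi,q,p}$ be the closed span in $\L^p$ of the elements $s_q(b(t))\lambda_s$, which play the role of $1$-forms. Problem C.5 of \cite{JMP} asks, for $q=1$, for dimension free bounds on the sign of
\begin{equation}\label{AK-operator}
D_{\psi,q,p}\df\begin{bmatrix}0&\partial_{\psi,q}^*\\ \partial_{\psi,q}&0\end{bmatrix}
\quad\text{on }\L^p(\VN(G))\oplus_p\Omega_{\psi,q,p}.
\end{equation}
Arhancet and Kriegler \cite[Theorem 1.1 and Section 4]{AK1}, see also the monograph \cite{AK2}, proved that $D_{\psi,q,p}$ has a dimension free $\HI$ functional calculus on the bisector $\Sigma_\omega^\pm$ for $\omega>\frac\pi2|\frac12-\frac1p|$. They assume that $G$ is weakly amenable and that $\Gamma_q(H)\rtimes G$ is QWEP. We know of no later improvement of this theorem.

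The operator \eqref{AK-operator} involves only the first two terms of a complex. Indeed, the fermion algebra $\Gamma_{-1}(H)$ is a completion of the exterior algebra of $H$, and
\begin{equation}
d(x\lambda_s)\df(b(s)\wedge x)\lambda_s
\end{equation}
defines a differential on $\Gamma_{-1}(H)\rtimes G$ which extends $\partial_{\psi,-1}$. For the heat semigroup of a torus it is the de Rham differential, up to a factor $\i$. Let $\Omega_p^j$ be the space of forms of degree $j$ in $\L^p(\Gamma_{-1}(H)\rtimes G)$. Let $D_{k,p}$ be the compression of $d+d^*$ to
\begin{equation}\label{def-X}
\Xc_{k,p}\df\Omega^0_p\oplus_p\Omega^1_p\oplus_p\dots\oplus_p\Omega^k_p .
\end{equation}
Thus $D_{1,p}=D_{\psi,-1,p}$ when $b(G)$ is total in $H$. Our main result is the following.

\begin{thm}[see Theorem \ref{thm-truncated} and Propositions \ref{prop-growth} and \ref{prop-angle-sharp}]\label{thm-A}
Suppose $1<p<\infty$ and $\frac12\arcsin|1-\frac2p|<\omega<\frac\pi2$. Consider any Markov semigroup of Fourier multipliers on any discrete group, and an integer $k\ge1$. Then $D_{k,p}$ is bisectorial on $\Xc_{k,p}$, and
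\begin{equation}
\norm{f(D_{k,p})}\le C_{p,\omega}\,k^{|1-\frac2p|}\norm f_\infty\quad\big(f\in\HI(\Sigma_\omega^\pm)\big),
\qquad
\norm{\sgn D_{k,p}}\le C_p\,k^{|\frac12-\frac1p|}.
\end{equation}
The constants depend only on the indicated parameters. For the heat semigroup of $\T^\infty$, neither exponent of $k$ can be lowered, and neither can the threshold for $\omega$.
\end{thm}

In degree one the parameter $q$ is immaterial. So the case $k=1$ removes both hypotheses from the theorem of Arhancet and Kriegler and lowers its angle, for instance from $\frac\pi8$ to $\frac\pi{12}$ when $p=4$.

\begin{cor}[see Theorem \ref{thm-q}]\label{cor-B}
Let $p$ and $\omega$ be as above and $-1\le q\le1$. For every discrete group $G$, the operator $D_{\psi,q,p}$ is bisectorial and has a bounded $\HI(\Sigma_\omega^\pm)$ functional calculus, with a bound depending only on $p$ and $\omega$.
\end{cor}

One may also ask for the calculus of the untruncated operator $\Ds=d+d^*$ on the whole crossed product. It acts by $\Ds(x\lambda_s)=s_{-1}(b(s))x\lambda_s$, so it is the case $q=-1$ of the second Dirac operator of \cite[Section 5]{AK1}. In that paper a calculus is obtained for the Gaussian analogue $q=1$, while for $q<1$ only finite groups are treated. We write $\Ds_p$ for the closure of $\Ds$ in $\L^p(\Gamma_{-1}(H)\rtimes G)$.

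\begin{thm}[see Theorem \ref{thm-full} and Proposition \ref{prop-growth}]\label{thm-C}
Let $p$ and $\omega$ be as in Theorem \ref{thm-A}.
\begin{enumerate}
\item For every discrete group and every cocycle with $\dim H=n<\infty$, the operator $\Ds_p$ is bisectorial, and $\norm{f(\Ds_p)}\le C_{p,\omega}\,n^{|\frac12-\frac1p|}\norm f_\infty$ for $f\in\HI(\Sigma_\omega^\pm)$.
\item For the heat semigroup of $\T^n$, $n\ge2$, we have $\norm{\sgn\Ds_p}\ge\frac12\lfloor n/2\rfloor^{|\frac12-\frac1p|}$.
\item For the heat semigroup of $\T^\infty$ and $p\ne2$, the spectrum of $\Ds_p$ is $\C$.
\end{enumerate}
\end{thm}

Hence the estimates are dimension free in each degree, but not for the complex as a whole. The lower bounds concern the noncommutative $\L^p$-norms used in \cite{AK1}. On a torus these are Schatten norms on the fibres, so the lower bounds have no bearing on the Euclidean fibre norms of \cite{IM}.

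\paragraph{Method and earlier ideas.}
Our approach is different from those of \cite{JMP} and \cite{AK1}, and we do not use their Riesz transform estimates. The operator $d^*$ is not a derivation. We show that $d$ and $d+d^*$ nevertheless obey Leibniz rules up to maps of norm $O(\sqrt k)$ on $\L^1$, after a damping of the degrees above $k$. On $\L^2$ there is no loss. Riesz transforms are unbounded on $\L^1$, so ordinary interpolation between these two facts would lose an $\varepsilon$ in the exponent. We interpolate instead along the complex powers of the solution of a single column-valued heat equation, which carries all scales at once. The dissipation of this equation controls both boundary lines.

Using the dissipation of the $\L^p$-norm together with a maximal function goes back to Stein \cite{Ste1}, see also \cite{CoD}. The rotation in Lemma \ref{lem-wedge} is the device of Pisier \cite{Pis} and Lust-Piquard \cite{Lus}. Column and row boundedness come from Junge, Le Merdy and Xu \cite{JMX}, and the summation of scales from Kalton and Weis \cite{KW}. On commutative $\L^p$-spaces, the angle $\arcsin|1-\frac2p|$ for generators of symmetric contraction semigroups is due to Carbonaro and Dragi\v cevi\'c \cite{CD}, and He \cite{He} recently found the optimal angle on $\L^p(\ell^q)$. Kriegler \cite{Kri} obtained the corresponding sector of analyticity for a class of noncommutative semigroups.

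\medskip
We close with a plan of the paper. Section \ref{sec-prelim} introduces the complex and recalls the known results that we use. Section \ref{sec-energy} contains the energy estimates and the functional calculus of the Hodge Laplacian. In Section \ref{sec-Riesz} we prove the sharp bounds for Riesz transforms on forms, the central step being Proposition \ref{prop-key}. Section \ref{sec-calculus} deduces the calculus of the Hodge-Dirac operators and the Hodge decomposition. Section \ref{sec-sharp} gives the examples which show optimality.

\section{Preliminaries}\label{sec-prelim}

Throughout, $p^*$ is the conjugate exponent of $p\in(1,\infty)$, and
\[
\gamma_p\df\Big|\frac12-\frac1p\Big|,\qquad \theta_p\df\arcsin\Big|1-\frac2p\Big|,\qquad \phi_p\df\frac\pi2-\theta_p .
\]
Note that $\tan\theta_p=|p-2|/(2\sqrt{p-1})$. The constants implied by $\lesssim_p$ and $\lesssim_{p,\omega}$ depend only on the subscripts.

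\subsection{Operators, functional calculus and columns}

\paragraph{Bisectorial operators.}
Let $\Sigma_\omega\df\{z\neq0:|\arg z|<\omega\}$ and $\Sigma_\omega^\pm\df\Sigma_\omega\cup(-\Sigma_\omega)$. A closed operator $D$ is bisectorial of angle $\omega_0<\frac\pi2$ if $\mu(\mu-D)^{-1}$ exists and is uniformly bounded for $\mu$ outside $\overline{\Sigma_\omega^\pm}$, for each $\omega>\omega_0$. See \cite[Chapter 10]{HNVW2} for the functional calculus. Since our operators have kernels, a function $f$ in $\HI(\Sigma_\omega)$ or $\HI(\Sigma_\omega^\pm)$ is also given an arbitrary value $f(0)$, and $\norm f_\infty$ includes $|f(0)|$. We put $\sgn z=\pm1$ on $\pm\Sigma_\omega$ and $\sgn0=0$.

Each operator $D$ below is first defined on a space spanned by its eigenvectors. On that space $f(D)$ has an obvious meaning. The next lemma settles all questions of domains.

\begin{lemma}\label{lem-closure}
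Let $\Qc$ be a dense subspace of a Banach space $\Xc$. Assume that $\Qc$ has an inner product such that the functionals $\langle y,\cdot\rangle$, $y\in\Qc$, extend continuously to $\Xc$ and separate its points. Let $D\colon\Qc\to\Qc$ be symmetric, with $\Qc$ spanned by eigenvectors of $D$. Assume that for every $\omega\in(\omega_0,\frac\pi2)$
\[
\norm{f(D)x}\le K_\omega\norm f_\infty\norm x,\qquad x\in\Qc,\ f\in\HI(\Sigma_\omega^\pm).
\]
Then $D$ is closable, $\overline D$ is bisectorial of angle $\omega_0$, and $\norm{f(\overline D)}\le K_\omega\norm f_\infty$. Moreover, if $\tilde D$ extends $\overline D$ and $\langle y,\tilde Dx\rangle=\langle Dy,x\rangle$ for all $y\in\Qc$ and $x\in\dom\tilde D$, then $\tilde D=\overline D$.
\end{lemma}

\begin{proof}
Closability follows from symmetry and the separation of points. Apply the hypothesis to $f(z)=\mu/(\mu-z)$. The operator $\mu-D$ is a bijection of $\Qc$, and the continuous extension of its inverse is the inverse of $\mu-\overline D$. This gives bisectoriality. The functional calculus of $\overline D$ acts on eigenvectors by evaluation, so it extends $f(D)$. Finally, a vector in the kernel of $\i-\tilde D$ is annihilated by $(\i+D)\Qc=\Qc$, hence is zero. As $\i-\overline D$ is onto, we obtain $\tilde D=\overline D$.
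\end{proof}

\paragraph{Columns.}
Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. A column over $\M$, or over $\L^p(\M)$, is an $N\times1$ matrix $X=(x_i)$. We set
\[
|X|\df\Big(\sum_ix_i^*x_i\Big)^{1/2},\qquad\norm X_p\df\big\Vert|X|\big\Vert_p,\qquad\langle X,Y\rangle\df\sum_i\tau(x_i^*y_i).
\]
Linear maps act on matrices entry by entry, and square matrices carry the trace $\mathrm{Tr}\otimes\tau$. If $X=V|X|$ is the polar decomposition of a column over $\M$, we let
\begin{equation}
X^{[z]}\df V|X|^z\quad(\Re z>0),\qquad \tilde X\df\begin{bmatrix}0&X\\X^*&0\end{bmatrix}.
\end{equation}
Then $X^{[z]}$ is the upper right corner of $\sgn(\tilde X)|\tilde X|^z$, and $|X|^z$ is the lower right corner of $|\tilde X|^z$. In particular, both are norm continuous in $(X,z)$ and holomorphic in $z$. If $W\in\M$ is positive and invertible, the L\"owner-Heinz inequality gives
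\begin{equation}\label{Heinz}
|X|^2\le W^2\quad\Longrightarrow\quad\big\Vert|X|^\beta W^{-\beta}\big\Vert_\infty\le1,\qquad0\le\beta\le1 .
\end{equation}

\paragraph{Column and row boundedness.}
Let $\mathcal T$ be a family of linear maps on a subspace of $\L^p(\M)$. As in \cite{JMX}, $\Col(\mathcal T)$ is the least $C$ such that $\norm{(S_ix_i)}_p\le C\norm{(x_i)}_p$ for all columns $(x_i)$ over this subspace and all $S_i\in\mathcal T$. We put $S^\dagger(x)\df S(x^*)^*$ and $\Row(\mathcal T)\df\Col\{S^\dagger:S\in\mathcal T\}$.

Let $\mu_i$ be probability measures on $\R_+$, and let $S_i(s)\in\mathcal T$ be such that $s\mapsto S_i(s)x_i$ is bounded and continuous. Riemann sums give
\begin{equation}\label{Col-integral}
\Norm{\Big(\sum_i\int|S_i(s)x_i|^2\dd\mu_i(s)\Big)^{1/2}}_p\le\Col(\mathcal T)\norm{(x_i)}_p .
\end{equation}
We also have $|\int y\dd\mu|^2\le\int|y|^2\dd\mu$ for a probability measure $\mu$. Hence the integrals of elements of $\mathcal T$ against complex measures of total variation at most $c$ form a family with column bound at most $c\Col(\mathcal T)$. We refer to this fact as \emph{averaging}.

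Suppose $1<p\le2$, and let $\varepsilon_i$ be independent Rademacher variables. By the Khintchine inequality of \cite{LPP}, the norm $\E\norm{\sum\varepsilon_ix_i}_p$ is equivalent to the infimum of $\norm{(y_i)}_p+\norm{(z_i^*)}_p$ over all decompositions $x_i=y_i+z_i$. So for families of operators on $\L^p(\M)$,
\begin{equation}\label{R-bound}
\E\Norm{\sum_i\varepsilon_iS_ix_i}_p\lesssim_p\max\{\Col(\mathcal T),\Row(\mathcal T)\}\ \E\Norm{\sum_i\varepsilon_ix_i}_p,\qquad S_i\in\mathcal T.
\end{equation}

\subsection{The de Rham complex of a semigroup of Fourier multipliers}

Fix a discrete group $G$, an orthogonal representation $\pi$ of $G$ on a real Hilbert space $H\neq\{0\}$, and a map $b\colon G\to H$ such that
\begin{equation}\label{cocycle}
b(st)=b(s)+\pi_sb(t),\qquad s,t\in G.
\end{equation}
We put $\psi(s)\df\norm{b(s)}^2$. Note that $b(s^{-1})=-\pi_{s^{-1}}b(s)$, so that $\psi(s^{-1})=\psi(s)$.

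We abbreviate $s_{-1}(h)$ to $c(h)$. These selfadjoint operators generate $\Gamma_{-1}(H)$ and satisfy $c(h)c(h')+c(h')c(h)=2\langle h,h'\rangle$. We identify the algebra of polynomials in the $c(h)$ with the complex exterior algebra $\Lambda H$, in such a way that $c(e_1)\cdots c(e_j)=e_1\wedge\dots\wedge e_j$ for orthonormal vectors $e_i$. This identification preserves inner products. Let $\iota_h$ be the adjoint of $h\wedge\cdot$, and let $\sigma$ be the automorphism with $\sigma(c(h))=-c(h)$. Then
\begin{equation}\label{Clifford}
c(h)x=h\wedge x+\iota_hx,\qquad\sigma(x)c(h)=h\wedge x-\iota_hx .
\end{equation}

From now on $\M\df\Gamma_{-1}(H)\rtimes G$. Here $\lambda_sx\lambda_s^*=\alpha_s(x)$ with $\alpha_s(c(h))=c(\pi_sh)$, and $\tau(x\lambda_s)=\delta_{s,e}\tau(x)$. We extend $\sigma$ to $\M$ by $\sigma(\lambda_s)=\lambda_s$. The $*$-algebra $\P\df\Span\{x\lambda_s:x\in\Lambda H,\ s\in G\}$ is dense in $\L^p(\M)$. Its part of degree $j$ is denoted by $\P^j$, and $\Omega^j_p$ is the closure of $\P^j$ in $\L^p(\M)$. On $\P$ we define
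\begin{equation}
d(x\lambda_s)\df(b(s)\wedge x)\lambda_s,\qquad d^*(x\lambda_s)\df(\iota_{b(s)}x)\lambda_s,\qquad A(x\lambda_s)\df\psi(s)x\lambda_s .
\end{equation}
We have $d^2=(d^*)^2=0$ and $dd^*+d^*d=A$. So $A$ is the Hodge Laplacian of the complex, and we write $T_z\df\e^{-zA}$. By \eqref{Clifford}, the operators $\Ds\df d+d^*$ and $\Ds'\df d-d^*$ satisfy
\begin{equation}\label{left-right}
\Ds(x\lambda_s)=c(b(s))x\lambda_s,\qquad\Ds'(x\lambda_s)=\sigma(x)c(b(s))\lambda_s .
\end{equation}
Since $\Ds((x\lambda_s)^*)=-\lambda_s^*c(b(s))x^*$, we have
\begin{equation}\label{dagger}
\Ds^\dagger=-\Ds'\sigma,\qquad(\Ds')^\dagger=-\Ds\sigma,\qquad A^\dagger=A .
\end{equation}
The Riesz transforms are $\Rc\df dA^{-1/2}$ and $\Rc^*\df d^*A^{-1/2}$, where $A^{-1/2}$ is taken to be $0$ on $\ker A$.

Let $\Vs$ be the domain of $A^{1/2}$ in $\L^2(\M)$, with its Hilbertian graph norm. The space $\P$ is dense in $\Vs$. The operators $d$, $\Ds$, $\Ds'$ extend to $\Vs$, with $\norm{du}_2\le\norm{\Ds u}_2=\norm{\Ds'u}_2=\norm{A^{1/2}u}_2$.

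\subsection{Dilation and square functions}

The following construction is that of \cite{Arh1}, with $\Gamma_{-1}(H)$ carried along as an algebra of coefficients. Let $\mathrm W$ be an isonormal Gaussian process over $\L^2(\R;H)$, and let $\mathcal G$ be the commutative von Neumann algebra that it generates. The group $G$ acts on $\mathcal G$ through $\pi$, and $\R$ acts by the second quantizations $\mathrm S_t$ of the translations. The two actions commute. Let
\[
\Nc\df\big(\mathcal G\,\overline\otimes\,\Gamma_{-1}(H)\big)\rtimes G,
\]
and let $\E_\M\colon\Nc\to\M$ be the trace preserving conditional expectation. Put $\ell_t=1_{[0,t]}$ for $t\ge0$ and $\ell_t=-1_{[t,0]}$ for $t<0$. For $y\in\mathcal G\,\overline\otimes\,\Gamma_{-1}(H)$ define
\[
U_t(y\lambda_s)\df(\mathrm S_t\otimes\Id)(y)\,\e^{\i\sqrt2\,\mathrm W(\ell_t\otimes b(s))}\lambda_s .
\]
The exponentials are central in $\mathcal G\,\overline\otimes\,\Gamma_{-1}(H)$, and they form a unitary cocycle by \eqref{cocycle}. So $U_t$ is a trace preserving $*$-automorphism of the algebraic crossed product, and it extends to $\Nc$. The identity $\ell_{t+t'}=\ell_t+\ell_{t'}(\cdot-t)$ shows that $(U_t)_{t\in\R}$ is a group. Its strong continuity on $\L^p(\Nc)$ can be checked on the elements $y\lambda_s$. The Gaussian characteristic function gives
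\begin{equation}\label{dilation}
T_t=\E_\M U_t|_\M,\qquad t\ge0 .
\end{equation}
In particular, $T_t$ is unital, completely positive, trace preserving and selfadjoint. Expanding the left-hand side below, we also obtain
\begin{equation}\label{two-point}
\langle U_tx-x,U_ty-y\rangle=2\langle x,(\Id-T_t)y\rangle,\qquad x,y\in\M,\ t\ge0.
\end{equation}

The next two lemmas are standard consequences, in the spirit of \cite[Chapter 5]{JMX} and \cite[Section 4]{KW}. We include the proofs to show that the constants are universal.

\begin{lemma}\label{lem-real}
Suppose $1<p\le2$. On $\L^p(\M)$ we have $\Col\{T_t:t\ge0\}\lesssim_p1$. By averaging, $\Col\{(1+tA)^{-1}:t>0\}\lesssim_p1$.
\end{lemma}

\begin{proof}
Let $r\in(1,\infty]$ be conjugate to $p^*/2$, and let $w\in\L^r(\M)$ be positive. The maximal theorem of Junge and Xu for symmetric Markov semigroups \cite[Section 5]{JX} provides $a\in\L^r(\M)$ with $T_tw\le a$ for all $t$ and $\norm a_r\lesssim_p\norm w_r$. By the Kadison-Schwarz inequality, $\tau(w\sum|T_{t_i}x_i|^2)\le\tau(a\sum|x_i|^2)$. This proves the column bound on $\L^{p^*}(\M)$, and we conclude by duality.
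\end{proof}

We set $\eta(z)\df z/(1+z)^2$.

\begin{lemma}\label{lem-KW}
Suppose $1<p\le2$. Let $(K_t)_{t>0}$ be linear maps on $\P$ which commute with $A$, with $t\mapsto K_tx$ continuous for each $x$. If their column and row bounds are at most $C$, then
\[
\Norm{\int_0^\infty K_t\,\eta(tA)^2x\,\frac{\mathrm dt}t}_p\lesssim_pC\norm x_p,\qquad x\in\P .
\]
\end{lemma}

\begin{proof}
Consider a finite sum $g(z)=\sum_m\varepsilon_m\eta(2^mtz)$ with $m\in\Z$ and $\varepsilon_m=\pm1$. It is the Laplace transform of some $\beta\in\L^1(\R_+)$, and $|g(\i\xi)|+|\xi g'(\i\xi)|$ is bounded on $\R$ by an absolute constant. By \eqref{dilation}, $g(A)=\E_\M\int_0^\infty\beta(s)U_s\dd s$. By the Coifman-Weiss transference principle \cite[Section 10.7]{HNVW2}, the norm of this integral on $\L^r(\Nc)$ is at most the norm of the convolution by $\beta$ on $\L^r(\R;\L^r(\Nc))$. For $1<r<\infty$, the UMD constant of $\L^r(\Nc)$ is bounded in terms of $r$ alone \cite[Corollary 7.7]{PX}. So the vector-valued Mikhlin theorem \cite[Section 5.3]{HNVW1} gives $\norm{g(A)}_{\L^r\to\L^r}\lesssim_r1$.

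Write $\eta_m=\eta(2^mtA)$. For $x,y\in\P$ and a finite range of $m$,
\[
\Big\langle y,\sum_mK_{2^mt}\eta_m^2x\Big\rangle
=\E\Big\langle\sum_m\varepsilon_m\eta_my,\sum_m\varepsilon_mK_{2^mt}\eta_mx\Big\rangle .
\]
By \eqref{R-bound} and the first paragraph, used for $r=p$ and $r=p^*$, this is $\lesssim_pC\norm y_{p^*}\norm x_p$ in modulus. It remains to integrate over $1\le t\le2$ against $\mathrm dt/t$ and to let the range of $m$ increase to $\Z$.
\end{proof}

\section{Energy estimates and functional calculus of the Hodge Laplacian}\label{sec-energy}

\subsection{The $\L^p$-energy of a column}

Suppose $1<p\le2$. For a column $Y$ over $\P$, we define
\begin{equation}
\En(Y)\df\langle Y^{[p-1]},AY\rangle .
\end{equation}
Part 1 of the next lemma is a sector condition of the kind studied in \cite{Kri}. Part 2 is a Stroock-Varopoulos inequality with complex exponents, compare \cite{DL} and \cite{OZ}.

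\begin{lemma}\label{lem-energy}
Suppose $1<p\le2$, and let $Y$ be a column over $\P$.
\begin{enumerate}
\item We have $\Re\En(Y)\ge0$ and $|\Im\En(Y)|\le\tan\theta_p\,\Re\En(Y)$.
\item If $\Re z\ge p/2$, then $|Y|^z$ and the entries of $Y^{[z]}$ belong to $\Vs$, and
\begin{equation}\label{SV}
\max\big\{\norm{A^{1/2}Y^{[z]}}_2^2,\ \norm{A^{1/2}|Y|^z}_2^2\big\}\le\frac{2|z|^2}{p-1}\norm Y_\infty^{2\Re z-p}\Re\En(Y).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix $\varepsilon>0$ and let $g(a)=a(\varepsilon+a^2)^{p/2-1}$ for $a\in\R$. Its divided difference $g^{[1]}(a,a')$ is continuous and strictly positive on $\R^2$. We claim that
\begin{equation}\label{ratio}
p-1\le\frac{g^{[1]}(a,a')}{g^{[1]}(-a,a')}\le\frac1{p-1},\qquad a,a'\in\R .
\end{equation}
By symmetry and continuity, we may assume $a>a'>0$. Write $a/a'=\e^{2u}$ and $g(a)/g(a')=\e^{2v}$. The quotient in \eqref{ratio} equals $\tanh v/\tanh u$. Since $p-1\le ag'(a)/g(a)\le1$, we have $(p-1)u\le v\le u$. By concavity of $\tanh$, the quotient lies in $[p-1,1]$. This proves \eqref{ratio}.

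For a column $X$ over $\Nc$, put $J(X)=X(\varepsilon+|X|^2)^{p/2-1}$, so that $\widetilde{J(X)}=g(\tilde X)$. Let $Q$ be the derivative of $J$ at $X$ in the direction of a column $P$. Denote by $\mathsf L$ and $\mathsf R$ the left and right multiplications by $\tilde X$ on $\L^2(\mathrm M_{N+1}(\Nc))$. The Daleckii-Krein formula \cite{BS} states that $\tilde Q=\mathsf G\tilde P$, where $\mathsf G=g^{[1]}(\mathsf L,\mathsf R)$.

Let $\mathsf U$ be the left multiplication by $\diag(1,\dots,1,-1)$. It is a selfadjoint unitary which anticommutes with $\mathsf L$ and commutes with $\mathsf R$. Hence $\mathsf G'\df\mathsf U\mathsf G\mathsf U=g^{[1]}(-\mathsf L,\mathsf R)$. Computing with the two nonzero corners, we find
\[
\langle\tilde P,\mathsf G\tilde P\rangle=2\Re\langle P,Q\rangle,\qquad\langle\tilde P,\mathsf U\mathsf G\tilde P\rangle=2\i\Im\langle P,Q\rangle .
\]
In particular $\Re\langle P,Q\rangle\ge0$. Subtracting from the second identity its complex conjugate gives $4\i\Im\langle P,Q\rangle=\langle\mathsf U\tilde P,(\mathsf G-\mathsf G')\tilde P\rangle$. By \eqref{ratio}, we can write $\mathsf G-\mathsf G'=(\mathsf G')^{1/2}\mathsf C\mathsf G^{1/2}$ with
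\[
\norm{\mathsf C}\le(p-1)^{-1/2}-(p-1)^{1/2}=2\tan\theta_p .
\]
Since $\norm{(\mathsf G')^{1/2}\mathsf U\tilde P}_2=\norm{\mathsf G^{1/2}\tilde P}_2$, we obtain $|\Im\langle P,Q\rangle|\le\tan\theta_p\Re\langle P,Q\rangle$.

Thus $\langle P,Q\rangle$ lies in the closed convex cone $\mathcal C=\{w:\Re w\ge0,\ |\Im w|\le\tan\theta_p\Re w\}$. Take $P=U_tY-Y$ and integrate along the segment from $Y$ to $U_tY$. This shows that $\langle J(U_tY)-J(Y),U_tY-Y\rangle\in\mathcal C$. Now $J(U_tY)=U_tJ(Y)$, and $J(Y)\to Y^{[p-1]}$ in norm as $\varepsilon\to0$. By \eqref{two-point}, we get $\langle Y^{[p-1]},(\Id-T_t)Y\rangle\in\mathcal C$. Divide by $t$ and let $t\to0$.

2. Let $f(a)$ be either $|a|^z$ or $\sgn(a)|a|^z$, and let $g_0(a)=\sgn(a)|a|^{p-1}$. Put
\[
C=\frac{|z|^2}{p-1}\norm Y_\infty^{2\Re z-p}.
\]
For $0<|a|\le\norm Y_\infty$ we have $|f'(a)|^2\le Cg_0'(a)$. By the Cauchy-Schwarz inequality,
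\[
|f(a)-f(a')|^2\le C\big(g_0(a)-g_0(a')\big)(a-a'),\qquad|a|,|a'|\le\norm Y_\infty .
\]
Substitute for $a$ the left multiplication by $U_t\tilde Y$, and for $a'$ the right multiplication by $\tilde Y$. These selfadjoint operators commute. Evaluating the resulting inequality at the identity matrix and using \eqref{two-point}, we obtain
\[
\big\langle f(\tilde Y),(\Id-T_t)f(\tilde Y)\big\rangle\le C\big\langle g_0(\tilde Y),(\Id-T_t)\tilde Y\big\rangle .
\]
After division by $t$, the right-hand side tends to $2C\Re\En(Y)$ as $t\to0$. By the spectral theorem, the entries of $f(\tilde Y)$ belong to $\Vs$, and $\norm{A^{1/2}f(\tilde Y)}_2^2\le2C\Re\En(Y)$. It remains to take the appropriate corners.
\end{proof}

\subsection{A damped heat flow}

In the next lemma each entry of a column is damped at its own rate. Later these rates will be the inverses of the scales that we have to handle simultaneously.

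\begin{lemma}\label{lem-flow}
Suppose $1<p\le2$ and $0<\varepsilon\le1$. Let $|\zeta|=1$ with $|\arg\zeta|\le\phi_p$. Let $B=\diag(a_1,\dots,a_N)$ be a scalar matrix with $\Re a_i\ge\varepsilon|a_i|>0$. For a nonzero column $X$ over $\P$, put
\[
Y(t)\df\e^{-tB}T_{t\zeta}X,\qquad X'\df X+\zeta B^{-1}AX .
\]
\begin{enumerate}
\item We have
\begin{equation}\label{dissipation}
\int_0^\infty\big\Vert(\Re B)^{1/2}Y(t)^{[p/2]}\big\Vert_2^2\dd t+\int_0^\infty\Re\big(\zeta\En(Y(t))\big)\dd t=\frac1p\norm X_p^p,
\end{equation}
and both integrands are nonnegative.
\item Assume that $\Col\{T_{s\zeta}:s\ge0\}\le M$ on a subspace containing the entries of $X'$. Then there is a positive invertible $W\in\M$ such that
\begin{equation}\label{majorant}
|Y(t)|^2\le W^2\quad\text{for all }t\ge0,\qquad\norm W_p\le2\varepsilon^{-1}M\norm{X'}_p .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. The function $Y$ is smooth, takes values in a finite-dimensional space and tends to $0$ at infinity. By differentiability of the $\L^p$-norm,
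\[
-\frac1p\frac{\mathrm d}{\mathrm dt}\norm Y_p^p=\Re\langle Y^{[p-1]},(B+\zeta A)Y\rangle=\big\Vert(\Re B)^{1/2}Y^{[p/2]}\big\Vert_2^2+\Re(\zeta\En(Y)).
\]
The second equality uses the trace property. The last term is nonnegative by Lemma \ref{lem-energy}, because $\phi_p+\theta_p=\frac\pi2$. Now integrate.

2. The entries of $Y(t)$ are $y_i(t)=\int_t^\infty a_i\e^{-sa_i}T_{s\zeta}x_i'\dd s$, as one checks on eigenvectors of $A$. Let $\mu_i$ be the probability measure $(\Re a_i)\e^{-s\Re a_i}\dd s$ on $\R_+$. Then
\[
|Y(t)|^2\le\varepsilon^{-2}\sum_i\int_0^\infty|T_{s\zeta}x_i'|^2\dd\mu_i(s).
\]
Take for $W^2$ the right-hand side plus a small positive constant, and apply \eqref{Col-integral}.
\end{proof}

\subsection{The angle of the functional calculus}

We first obtain the column bounds for resolvents from an inequality which improves itself, in the manner of the bootstrap of \cite{NSW}.

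\begin{prop}\label{prop-resolvent}
Suppose $1<p\le2$ and $0\le\phi<\phi_p$. The column and row bounds on $\L^p(\M)$ of the family $\{(1+wA)^{-1}:w\ne0,\ |\arg w|\le\frac\pi2+\phi\}$ are $\lesssim_{p,\phi}1$.
\end{prop}

\begin{proof}
By \eqref{dagger}, it suffices to treat columns. Fix a finite nonempty set $F\subseteq G$. In this proof, column bounds are computed on $\P_F=\Span\{x\lambda_s:x\in\Lambda H,\ s\in F\}$, and we seek estimates independent of $F$. For $0\le\phi<\phi_p$, put
\[
M(\phi)\df\Col\{T_z:z=0\text{ or }|\arg z|\le\phi\}.
\]
The projection of $\M$ onto $\Gamma_{-1}(H)\lambda_s$ is contractive on columns over $\L^p(\M)$. Hence $1\le M(\phi)\le\operatorname{card}F$. Let $\delta=(\phi_p-\phi)/4$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\Col\big\{(1+wA)^{-1}:|\arg w|\le\tfrac\pi2+\phi+\delta\big\}\lesssim_p\delta^{-2}M(\phi+2\delta)^{1/2}.
\end{equation}
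We can treat the upper and lower half-planes separately, and the two cases are symmetric. So let $0\le\arg w_i\le\frac\pi2+\phi+\delta$ for $1\le i\le N$. Put $\zeta=\e^{\i(\phi+2\delta)}$ and $a_i=\zeta/w_i$. Then $|\arg a_i|\le\frac\pi2-\delta$, and Lemma \ref{lem-flow} applies with $\varepsilon=\sin\delta$.

Let $(x_i'')$ be a column over $\P_F$ of norm $1$, and let $x_i=(1+|w_i|A)^{-1}x_i''$. The entries of $X'$ are
\[
x_i'=(1+w_iA)x_i=x_i+\tfrac{w_i}{|w_i|}(x_i''-x_i).
\]
By Lemma \ref{lem-real}, $\norm X_p+\norm{X'}_p\lesssim_p1$. Thus \eqref{majorant} holds with $\norm W_p\lesssim_p\delta^{-1}M(\phi+2\delta)$. The column $Z$ with entries $z_i=(2+w_iA)^{-1}x_i$ satisfies
\[
Z=\int_0^\infty B\e^{-tB}Y(t)\dd t=\Big(\int_0^\infty B\e^{-tB}Y(t)^{[p/2]}v(t)\dd t\Big)W^{1-p/2},
\]
where $v(t)=|Y(t)|^{1-p/2}W^{p/2-1}$ is a contraction by \eqref{Heinz}. We estimate the integral in parentheses in $\L^2$, by the Cauchy-Schwarz inequality in each entry. Together with H\"older's inequality, this gives
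\[
\norm Z_p\le\frac1\varepsilon\Big(\int_0^\infty\big\Vert(\Re B)^{1/2}Y(t)^{[p/2]}\big\Vert_2^2\dd t\Big)^{1/2}\norm W_p^{1-p/2}
\ov{\eqref{dissipation}}{\lesssim_p}\delta^{-2}M(\phi+2\delta)^{1/2}.
\]
Here we used $1-\frac p2\le\frac12$. Finally,
\[
(2+w_iA)^{-1}x_i''=(1+|w_i|A)z_i=z_i+\tfrac{|w_i|}{w_i}(x_i-2z_i).
\]
Replacing $w_i$ by $2w_i$, we obtain \eqref{step1}.

\emph{Step 2.} Let $z\ne0$ with $|\arg z|\le\phi$. Let $\Gamma$ be the upward oriented contour made of the two rays $\arg\xi=\pm(\frac\pi2+\phi+\delta)$, $|\xi|\ge1/|z|$, and of the circular arc which joins them through $1/|z|$. On the rays we have $\Re(z\xi)\le-|z\xi|\sin\delta$. Hence
\begin{equation}\label{contour}
T_z=\frac1{2\pi\i}\int_\Gamma\e^{z\xi}(1+\xi^{-1}A)^{-1}\frac{\mathrm d\xi}\xi,\qquad\int_\Gamma|\e^{z\xi}|\frac{|\mathrm d\xi|}{|\xi|}\lesssim\frac1\delta .
\end{equation}
By \eqref{step1} and averaging, $M(\phi)\le C_p\delta^{-3}M(\phi+2\delta)^{1/2}$.

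\emph{Step 3.} The number $S=\sup_{0\le\phi<\phi_p}(\phi_p-\phi)^6M(\phi)$ is finite. By Step 2,
\[
(\phi_p-\phi)^6M(\phi)\le(4\delta)^6\,C_p\delta^{-3}\,(2\delta)^{-3}S^{1/2}=512\,C_pS^{1/2}.
\]
Therefore $S\le(512\,C_p)^2$. Inserting this in \eqref{step1} gives a bound independent of $F$.
\end{proof}

\begin{thm}\label{thm-Laplacian}
Suppose $1<p<\infty$ and $\theta_p<\theta<\pi$. For $g\in\HI(\Sigma_\theta)$ and $x\in\P$, we have
\[
\norm{g(A)x}_p\lesssim_{p,\theta}\norm g_\infty\norm x_p .
\]
\end{thm}

\begin{proof}
By duality, we may assume $p\le2$. The projection $\Pi_0=\lim_{t\to\infty}T_t$ of $\P$ onto $\ker A$ is contractive, so we may also assume $g(0)=0$. Choose $\nu$ with $\theta_p<\nu<\min\{\theta,\frac\pi2\}$. Cauchy's formula gives
\[
K_t\df g(A)\eta(tA)=\frac1{2\pi\i}\int_{\partial\Sigma_\nu}g(z)\eta(tz)(1-z^{-1}A)^{-1}\frac{\mathrm dz}z .
\]
On the contour, $|\arg(-z^{-1})|=\pi-\nu<\frac\pi2+\phi_p$. By Proposition \ref{prop-resolvent} and averaging, the column and row bounds of $(K_t)_{t>0}$ are $\lesssim_{p,\theta}\norm g_\infty$. Since $\int_0^\infty K_t\eta(tA)^2\frac{\mathrm dt}t$ is a fixed positive multiple of $g(A)$, Lemma \ref{lem-KW} finishes the proof.
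\end{proof}

\section{Riesz transforms on forms}\label{sec-Riesz}

\subsection{Leibniz rules for $d$ and $d+d^*$}

Let $\widehat\M\df\Gamma_{-1}(H\oplus H)\rtimes G$, for the representation $\pi\oplus\pi$. We regard $\M$ as the subalgebra associated with $H\oplus0$, and we write $c'(h)\df c(0\oplus h)$. In this section $\E_\M$ denotes the trace preserving conditional expectation from $\widehat\M$ onto $\M$. Define
\begin{equation}
\partial(x\lambda_s)\df c'(b(s))x\lambda_s,\qquad x\in\Lambda H,\ s\in G .
\end{equation}
This map extends to $\Vs$, with $\norm{\partial u}_2=\norm{A^{1/2}u}_2$. For $0<r\le1$, let $\Phi_r$ be the operator which multiplies $\P^j$ by $r^j$.

Write $r=\cos\vartheta$. The rotation $(h,h')\mapsto(h\cos\vartheta+h'\sin\vartheta,\,-h\sin\vartheta+h'\cos\vartheta)$ commutes with $\pi\oplus\pi$. So it induces a trace preserving automorphism $\rho_\vartheta$ of $\widehat\M$ which fixes each $\lambda_s$. On the exterior algebra, $\E_\M\rho_\vartheta$ is the homomorphism induced by $(h,h')\mapsto h\cos\vartheta+h'\sin\vartheta$. Since $c'(h)x=(0\oplus h)\wedge x$ for $x\in\Lambda H$, we obtain
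\begin{equation}\label{rotation}
\E_\M\rho_\vartheta(x\lambda_s)=\Phi_r(x\lambda_s),\qquad
\E_\M\rho_\vartheta(c'(h)x\lambda_s)=\tan\vartheta\ \Phi_r\big((h\wedge x)\lambda_s\big).
\end{equation}
In particular, $\Phi_r$ is contractive on columns over $\L^p(\M)$ for $1\le p\le\infty$, and $\Phi_r^\dagger=\Phi_r$.

\begin{defi}\label{def-admissible}
Let $2^{-1/2}\le r\le1$ and $\kappa\ge1$. The pair $(r,\kappa)$ is admissible if there is a bounded linear map $\w\colon\L^1(\widehat\M)\to\L^1(\M)$ with the following properties.
\begin{enumerate}
\item For $h\in H$, $x\in\Lambda H$ and $s\in G$, we have $\w(c'(h)x\lambda_s)=\Phi_r((h\wedge x)\lambda_s)$.
\item For a column $\xi$ over $\L^2(\widehat\M)$ and $v\in\L^2(\M)$, we have $\norm{\w(\xi v)}_1\le\kappa\norm\xi_2\norm v_2$.
\item For a column $u$ over $\L^2(\M)$ and $\xi\in\L^2(\widehat\M)$, we have $\norm{\w(u\xi)}_1\le\kappa\norm u_2\norm\xi_2$.
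\end{enumerate}
\end{defi}

\begin{lemma}\label{lem-wedge}
For $2^{-1/2}\le r<1$, the pair $(r,r/\sqrt{1-r^2})$ is admissible. If $\dim H=n<\infty$, then the pair $(1,\sqrt n)$ is admissible.
\end{lemma}

\begin{proof}
For the first assertion, take $\w=\cot\vartheta\,\E_\M\rho_\vartheta$, and use \eqref{rotation} and H\"older's inequality.

For the second, let $C=\sum_{j=1}^nc(e_j)c'(e_j)$, where $(e_j)$ is an orthonormal basis of $H$. This element does not depend on the basis, so it commutes with each $\lambda_s$. Put $\w(y)=\frac12\E_\M(Cy+yC^*)$. We have
\[
\E_\M\big(Cc'(h)x\lambda_s\big)=c(h)x\lambda_s,\qquad\E_\M\big(c'(h)x\lambda_sC^*\big)=\sigma(x)c(h)\lambda_s .
\]
So property 1 follows from \eqref{Clifford}.

Next, $C^*=-C$ and $\E_\M(C^*C)=n$. Hence $\norm{Cv}_2=\norm{vC^*}_2=\sqrt n\norm v_2$ for $v\in\L^2(\M)$. By taking Hilbert space adjoints, the maps $\xi\mapsto\E_\M(C\xi)$ and $\xi\mapsto\E_\M(\xi C^*)$ have norm $\sqrt n$ on $\L^2(\widehat\M)$. Properties 2 and 3 now follow from H\"older's inequality and the identities
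\[
2\w(\xi v)=\E_\M(C\xi)\,v+\E_\M(\xi\cdot vC^*),\qquad2\w(u\xi)=\E_\M(Cu\cdot\xi)+u\,\E_\M(\xi C^*).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-Leibniz}
Let $(r,\kappa)$ be admissible. If $u$, $v$ and $uv$ belong to $\Vs$, then
\begin{align}
\Phi_rd(uv)&=\w(\partial u\cdot v)+\w(\sigma(u)\cdot\partial v),\label{Leibniz-d}\\
\Phi_r\Ds(uv)&=\Phi_r(\Ds u\cdot v)+2\w(\sigma(u)\cdot\partial v)-\Phi_r(\sigma(u)\cdot\Ds'v).\label{Leibniz-D}
\end{align}
\end{lemma}

\begin{proof}
First let $u=x\lambda_s$ and $v=y\lambda_t$. Put $z=x\alpha_s(y)$, $h=b(s)$ and $h'=\pi_sb(t)$. Then $uv=z\lambda_{st}$ and $b(st)=h+h'$. Using \eqref{left-right} and the relation $\sigma(x)c'(h')=c'(h')x$, we find
\begin{align*}
\partial u\cdot v&=c'(h)z\lambda_{st},&\sigma(u)\cdot\partial v&=c'(h')z\lambda_{st},\\
\Ds u\cdot v&=c(h)z\lambda_{st},&\sigma(u)\cdot\Ds'v&=\sigma(z)c(h')\lambda_{st}.
\end{align*}
The first line gives \eqref{Leibniz-d}. By \eqref{Clifford} we have $c(h')z=2h'\wedge z-\sigma(z)c(h')$, and \eqref{Leibniz-D} follows. So both identities hold on $\P\times\P$.

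In general, approximate $u$ and $v$ in $\Vs$ by $u_m,v_m\in\P$. The right-hand sides converge in $\L^1$. Let $K$ be $\Phi_rd$ or $\Phi_r\Ds$, and let $y\in\P$. Since $K^*y\in\P$ and $u_mv_m\to uv$ in $\L^1$, we have $\langle y,K(u_mv_m)\rangle\to\langle K^*y,uv\rangle=\langle y,K(uv)\rangle$. As $\P$ separates the points of $\L^1(\M)$, the identities follow.
\end{proof}

\subsection{Gradient bounds}

Let $\chi(z)\df(1+z)^{-1}(2+z)^{-1}$.

\begin{prop}\label{prop-key}
Suppose $1<p\le2$. Let $(r,\kappa)$ be admissible, and let $K$ be $\Phi_rd$ or $\Phi_r\Ds$. Then on $\L^p(\M)$
\begin{equation}\label{key}
\Col\big\{\sqrt t\,K\chi(tA):t>0\big\}\lesssim_p\kappa^{\frac2p-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $t_1,\dots,t_N>0$, and let $X'=(x_i')$ be a nonzero column over $\P$. We apply Lemma \ref{lem-flow} with
\[
\zeta=1,\qquad\varepsilon=1,\qquad B=\diag(1/t_1,\dots,1/t_N),\qquad x_i=(1+t_iA)^{-1}x_i'.
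\]
By Lemma \ref{lem-real}, the majorant satisfies $\norm W_p\lesssim_p\norm{X'}_p$. By homogeneity, we may assume $\norm W_p=1$. Since $|X|^2\le W^2$, we have $\norm X_p\le1$. So \eqref{dissipation} gives
\begin{equation}\label{two-energies}
\int_0^\infty\big\Vert B^{1/2}Y(t)^{[p/2]}\big\Vert_2^2\dd t\le1,\qquad\int_0^\infty\Re\En(Y(t))\dd t\le1 .
\end{equation}
We shall also use the following consequence of the Cauchy-Schwarz inequality, valid for column-valued functions $\xi$:
\begin{equation}\label{CS}
\Norm{\int_0^\infty B^{1/2}\e^{-tB}\xi(t)\dd t}_2^2\le\frac12\int_0^\infty\norm{\xi(t)}_2^2\dd t .
\end{equation}

\emph{Step 1: an analytic family.} On the strip $\mathcal S=\{p/2\le\Re z\le p\}$, define
\[
\Xi(z)\df\int_0^\infty B^{1/2}\e^{-tB}K\big(Y(t)^{[z]}\big)\dd t .
\]
The function $t\mapsto Y(t)^{[z]}$ is continuous into $\L^2$, and it is locally bounded in $\Vs^N$ by \eqref{SV}. Hence it is weakly continuous, and so strongly measurable, with values in $\Vs^N$. We have $\norm{Ku}_2\le\norm{A^{1/2}u}_2$ and $\sup_t\norm{Y(t)}_\infty<\infty$. Therefore \eqref{SV}, \eqref{two-energies} and \eqref{CS} show that the integral converges in $\L^2$ and that $\Xi(z)/z$ is bounded in $\L^2$ on $\mathcal S$.

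For a column $Z$ over $\P$, the function
\[
\langle Z,\Xi(z)\rangle=\int_0^\infty\big\langle B^{1/2}\e^{-tB}K^*Z,Y(t)^{[z]}\big\rangle\dd t
\]
is holomorphic near $\mathcal S$. By density, for every column $Z$ over $\L^2(\M)$, the function $\langle Z,\Xi(z)\rangle/z$ is bounded and continuous on $\mathcal S$ and holomorphic inside. The $i$-th entry of $\Xi(1)$ is
\[
t_i^{-1/2}K(2t_i^{-1}+A)^{-1}x_i=\sqrt{t_i}\,K\chi(t_iA)x_i'.
\]
So it suffices to prove that $\norm{\Xi(1)}_p\lesssim_p\kappa^{2/p-1}$. We write $\varrho=|z|/\sqrt{p-1}$.

\emph{Step 2: the line $\Re z=p/2$.} On this line the factor involving $\norm Y_\infty$ in \eqref{SV} equals $1$. By \eqref{two-energies} and \eqref{CS},
\begin{equation}\label{line-2}
\norm{\Xi(z)}_2\le\varrho .
\end{equation}

\emph{Step 3: the line $\Re z=p$.} We factor $Y(t)^{[z]}=u(t)v(t)$, where $u(t)=Y(t)^{[z-p/2]}$ and $v(t)=|Y(t)|^{p/2}$. Both exponents have real part $p/2$. Moreover $|z-p/2|\le|z|$ and $p\le|z|$. By \eqref{SV} and \eqref{two-energies},
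\begin{equation}\label{uv}
\int_0^\infty\norm{A^{1/2}u}_2^2\dd t\le2\varrho^2,\qquad\int_0^\infty\norm{A^{1/2}v}_2^2\dd t\le\varrho^2,\qquad\int_0^\infty\norm{B^{1/2}u}_2^2\dd t\le1 .
\end{equation}
Apply Lemma \ref{lem-Leibniz} to each entry of $u(t)v(t)$. This yields $\Xi(z)=\Xi_1+\Xi_2$, where $\Xi_1$ comes from the first term of \eqref{Leibniz-d} or \eqref{Leibniz-D}, and $\Xi_2$ from the terms in which $v$ is differentiated.

The maps $\w$, $\Phi_r$ and $\sigma$ commute with scalar matrices. So property 3 of Definition \ref{def-admissible} gives
\[
\norm{\Xi_2}_1\le3\kappa\int_0^\infty\norm{B^{1/2}u(t)}_2\norm{A^{1/2}v(t)}_2\dd t\ov{\eqref{uv}}{\le}3\kappa\varrho .
\]
For $\Xi_1$ we use the majorant. By \eqref{Heinz}, we have $v(t)=a(t)W^{p/2}$ with $\norm{a(t)}_\infty\le1$. If $K=\Phi_rd$, then
\[
\Xi_1=\w(\xi W^{p/2}),\qquad\xi\df\int_0^\infty B^{1/2}\e^{-tB}\,\partial u(t)\,a(t)\dd t .
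\]
By \eqref{CS} and \eqref{uv}, $\norm\xi_2\le\varrho$. Also $\norm{W^{p/2}}_2=1$. Property 2 of Definition \ref{def-admissible} gives $\norm{\Xi_1}_1\le\kappa\varrho$. If $K=\Phi_r\Ds$, the same argument with $\Phi_r$ and $\Ds$ in place of $\w$ and $\partial$ gives $\norm{\Xi_1}_1\le\varrho$. In both cases,
\begin{equation}\label{line-1}
\norm{\Xi(z)}_1\le4\kappa\varrho .
\end{equation}

\emph{Step 4: interpolation.} Let $Z=V|Z|$ be a column over $\M$ with $\norm Z_{p^*}=1$. Assume that $|Z|=\sum_l\mu_lE_l$ is a finite sum, with $\mu_l>0$ and mutually orthogonal projections $E_l$. Such columns are dense in the unit sphere. Consider
\[
F(z)=\frac1z\sum_l\mu_l^{\frac{p-z}{p-1}}\langle VE_l,\Xi(z)\rangle .
\]
The real part of the exponent is $p^*/2$ on the left edge of $\mathcal S$ and $0$ on the right edge. By \eqref{line-2} and \eqref{line-1}, $|F|$ is at most $(p-1)^{-1/2}$ on the left edge and at most $4\kappa(p-1)^{-1/2}$ on the right edge. We have $1=(1-\beta)\frac p2+\beta p$ for $\beta=\frac2p-1$. The three lines theorem therefore gives
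\[
|\langle Z,\Xi(1)\rangle|=|F(1)|\le\frac{4\kappa^{2/p-1}}{\sqrt{p-1}} .
\]
Taking the supremum over $Z$ proves \eqref{key}.
\end{proof}

\subsection{Boundedness of the Riesz transforms}

\begin{thm}\label{thm-Riesz}
Suppose $1<p<\infty$. If $(r,\kappa)$ is admissible, then
\begin{equation}\label{Riesz-damped}
\norm{\Phi_r\Rc x}_p+\norm{\Phi_r\Rc^*x}_p\lesssim_p\kappa^{2\gamma_p}\norm x_p,\qquad x\in\P .
\end{equation}
Consequently,
\begin{align}
\norm{\Rc x}_p+\norm{\Rc^*x}_p&\lesssim_p(k+1)^{\gamma_p}\norm x_p&&\text{for }x\in\P^k,\label{Riesz-degree}\\
\norm{\Rc x}_p+\norm{\Rc^*x}_p&\lesssim_pn^{\gamma_p}\norm x_p&&\text{for }x\in\P,\text{ if }\dim H=n<\infty.\label{Riesz-dimension}
\end{align}
\end{thm}

\begin{proof}
Assume first that $p\le2$. Since $\Ds'=2d-\Ds$, the estimate \eqref{key} holds for $K=\Phi_r\Ds$ and for $K=\Phi_r\Ds'$. By \eqref{dagger}, the corresponding row bounds hold too, because $\sigma$ is a trace preserving automorphism. For these two operators,
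\[
\int_0^\infty\sqrt t\,K\chi(tA)\eta(tA)^2\frac{\mathrm dt}t=c_0\,KA^{-1/2},\qquad c_0=\int_0^\infty\sqrt t\,\chi(t)\eta(t)^2\frac{\mathrm dt}t>0 .
\]
By Lemma \ref{lem-KW}, the operators $\Phi_r(\Rc\pm\Rc^*)$ have norm $\lesssim_p\kappa^{2/p-1}$. This is \eqref{Riesz-damped} for $p\le2$.

On $\P$ we have $(\Phi_r\Rc)^*=r\Phi_r\Rc^*$ and $(\Phi_r\Rc^*)^*=r^{-1}\Phi_r\Rc$. As $r\ge2^{-1/2}$, the case $p>2$ follows by duality.

Finally we use Lemma \ref{lem-wedge}. The pair $(1,\sqrt n)$ gives \eqref{Riesz-dimension}. The pair with $r^2=\frac{k+1}{k+2}$ and $\kappa=\sqrt{k+1}$ gives \eqref{Riesz-degree}, since $r^j\ge\e^{-1/2}$ for $j\le k+1$.
\end{proof}

\section{Bounded $\HI$ functional calculus of the Hodge-Dirac operators}\label{sec-calculus}

\subsection{The full operator, its truncations and the Hodge decomposition}

For $f\in\HI(\Sigma_\omega^\pm)$, define $f_\pm\in\HI(\Sigma_{2\omega})$ by
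\begin{equation}
f_\pm(z)\df\tfrac12\big(f(\sqrt z)\pm f(-\sqrt z)\big),\qquad z\in\Sigma_{2\omega}\cup\{0\}.
\end{equation}
If $\omega>\theta_p/2$, Theorem \ref{thm-Laplacian} shows that
\begin{equation}\label{f-pm}
\norm{f_\pm(A)x}_p\lesssim_{p,\omega}\norm f_\infty\norm x_p,\qquad x\in\P.
\end{equation}

\begin{thm}\label{thm-full}
Suppose $1<p<\infty$ and $\theta_p/2<\omega<\frac\pi2$. Let $f\in\HI(\Sigma_\omega^\pm)$.
\begin{enumerate}
\item For $x\in\P^k$, we have $\norm{f(\Ds)x}_p\lesssim_{p,\omega}(k+1)^{\gamma_p}\norm f_\infty\norm x_p$.
\item If $\dim H=n<\infty$, the closure $\Ds_p$ of $\Ds$ is bisectorial of angle $\theta_p/2$ on $\L^p(\M)$, and $\norm{f(\Ds_p)}\lesssim_{p,\omega}n^{\gamma_p}\norm f_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The operator $\Ds$ is symmetric and $\Ds^2=A$. So $\P$ is spanned by eigenvectors of $\Ds$, and $f(\Ds)=f_+(A)+f_-(A)(\Rc+\Rc^*)$. Now apply \eqref{f-pm}, Theorem \ref{thm-Riesz} and Lemma \ref{lem-closure}.
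\end{proof}

For $k\ge1$, consider the dense subspace $\P^0\oplus\dots\oplus\P^k$ of the space $\Xc_{k,p}$ of \eqref{def-X}. On it we define
\begin{equation}
D_k(x_0,\dots,x_k)\df(dx_{j-1}+d^*x_{j+1})_{0\le j\le k},\qquad x_{-1}=x_{k+1}=0 .
\end{equation}

\begin{thm}\label{thm-truncated}
Suppose $1<p<\infty$ and $\theta_p/2<\omega<\frac\pi2$. Let $m=\min\{k,\dim H\}$. The closure $D_{k,p}$ of $D_k$ is bisectorial of angle $\theta_p/2$ on $\Xc_{k,p}$. For $f\in\HI(\Sigma_\omega^\pm)$, we have
\[
\norm{f(D_{k,p})}\lesssim_{p,\omega}m^{2\gamma_p}\norm f_\infty .
\]
If $f$ is odd, in particular if $f=\sgn$, then $m^{2\gamma_p}$ can be replaced by $m^{\gamma_p}$.
\end{thm}

\begin{proof}
The operator $D_k$ is symmetric and commutes with $A$. Its square equals $A$ in degrees less than $k$ and $dd^*$ in degree $k$. Hence $D_k^3=AD_k$. So the domain of $D_k$ is spanned by eigenvectors, and $S\df\sgn D_k$ equals $D_kA^{-1/2}$. Explicitly, $S(x_j)_j=(\Rc x_{j-1}+\Rc^*x_{j+1})_j$. By \eqref{Riesz-degree} and \eqref{Riesz-dimension}, we have $\norm S\lesssim_pm^{\gamma_p}$. Checking on joint eigenvectors of $D_k$ and $A$, we see that
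\begin{equation}\label{formula-truncated}
f(D_k)=f(0)\Id+\big(f_+(A)-f(0)\big)S^2+f_-(A)S .
\end{equation}
The operators $f_\pm(A)$ preserve the degree, so \eqref{f-pm} applies on $\Xc_{k,p}$. For odd $f$, only the last term of \eqref{formula-truncated} remains. We conclude with Lemma \ref{lem-closure}.
\end{proof}

\begin{cor}[Hodge decomposition]\label{cor-Hodge}
Suppose $1<p<\infty$ and $k\ge0$. With $\P^{-1}=\{0\}$, we have the topological direct sum
\[
\Omega_p^k=\overline{d\P^{k-1}}\oplus\overline{d^*\P^{k+1}}\oplus\overline{\P^k\cap\ker A}.
\]
The three projections have norm $\lesssim_p(k+1)^{2\gamma_p}$.
\end{cor}

\begin{proof}
On $\P^k$, the operators $\Rc\Rc^*$, $\Rc^*\Rc$ and $\Pi_0$ are mutually orthogonal projections with sum $\Id$. Their ranges are $d\P^{k-1}$, $d^*\P^{k+1}$ and $\P^k\cap\ker A$. The bounds follow from \eqref{Riesz-degree}.
\end{proof}

\begin{remark}
All these estimates hold with matrix coefficients, with the same constants. Indeed, replace $G$ by $G\times G_0$, where $G_0$ is a finite group with an irreducible representation of dimension $N$, and let $\pi$ and $b$ factor through $G$. Then $\mathrm M_N(\M)$ is a direct summand of the new crossed product.
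\end{remark}

\subsection{The Hodge-Dirac operator on $\L^p(\VN(G))\oplus\Omega_{\psi,q,p}$}

Let $-1\le q\le1$. We denote by $\P_q$ the span of the elements $y\lambda_s$, where $y$ is a polynomial in the $q$-Gaussians $s_q(h)$. On $\P^0\oplus\P_q$, consider
\[
\mathcal D_q(x,y)\df(\partial_{\psi,q}^*y,\partial_{\psi,q}x),\qquad\text{where}\quad\partial_{\psi,q}^*(y\lambda_s)=\tau\big(s_q(b(s))y\big)\lambda_s .
\]
In \cite{AK1}, this operator is realized on $\L^p(\VN(G))\oplus_p\L^p(\Gamma_q(H)\rtimes G)$ as a closed operator $\mathcal D_{\psi,q,p}$. Its entries are the $\L^p$-closure of $\partial_{\psi,q}$ and the adjoint of the $\L^{p^*}$-closure. The operator $D_{\psi,q,p}$ of \eqref{AK-operator} is its part in $\L^p(\VN(G))\oplus_p\Omega_{\psi,q,p}$.

\begin{thm}\label{thm-q}
Suppose $1<p<\infty$, $-1\le q\le1$ and $\theta_p/2<\omega<\frac\pi2$. For every discrete group $G$, the operators $\mathcal D_{\psi,q,p}$ and $D_{\psi,q,p}$ are bisectorial of angle $\theta_p/2$. They have an $\HI(\Sigma_\omega^\pm)$ functional calculus of norm $\lesssim_{p,\omega}1$.
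\end{thm}

\begin{proof}
Let $\E_G$ be the conditional expectation onto $\VN(G)$. We use the Khintchine inequality of \cite[Subsection 3.1]{AK1}, which extends \cite[Theorem 1.1]{JMP}, and we need it only for $2\le p<\infty$. It holds for all discrete groups and all $q$. It states that for $y$ in $\Span\{s_q(h)\lambda_s:h\in H,\ s\in G\}$,
\begin{equation}\label{Khintchine}
\norm y_p\lesssim\sqrt p\,\max\big\{\norm{\E_G(y^*y)}_{p/2}^{1/2},\norm{\E_G(yy^*)}_{p/2}^{1/2}\big\}.
\end{equation}

Let $\Pi_1$ be the orthogonal projection of $\P_q$ onto this span. Let $\Theta_{q,q'}\colon\P_q\to\P_{q'}$ be $\Pi_1$ followed by the substitution $s_q(h)\lambda_s\mapsto s_{q'}(h)\lambda_s$. This map commutes with the involution. We have $\E_G((y\lambda_s)^*y'\lambda_t)=\tau(y^*y')\lambda_{s^{-1}t}$ and $\tau(s_q(h)s_q(h'))=\langle h,h'\rangle$. Hence for $y\in\P_q$,
\[
\E_G\big(|\Theta_{q,q'}y|^2\big)=\E_G\big(|\Pi_1y|^2\big)=\E_G\big(|y|^2\big)-\E_G\big(|y-\Pi_1y|^2\big)\le\E_G\big(|y|^2\big).
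\]
The same holds for $y^*$. By \eqref{Khintchine}, $\norm{\Theta_{q,q'}y}_p\lesssim_p\norm y_p$ for $p\ge2$. Since $\Theta_{q,q'}^*=\Theta_{q',q}$, this estimate extends to $1<p<2$ by duality.

Put $\Theta=\Id\oplus\Theta_{q,-1}$ and $\Theta'=\Id\oplus\Theta_{-1,q}$. Then $\mathcal D_q=\Theta'D_1\Theta$, and $\Theta\Theta'=\Id$ on $\P^0\oplus\P^1$. So $\P^0\oplus\P_q$ is spanned by eigenvectors of $\mathcal D_q$, and
\[
f(\mathcal D_q)=f(0)\Id+\Theta'\big(f(D_1)-f(0)\big)\Theta .
\]
By Theorem \ref{thm-truncated}, Lemma \ref{lem-closure} applies to $\mathcal D_q$. The last assertion of that lemma identifies the closure of $\mathcal D_q$ with $\mathcal D_{\psi,q,p}$. Finally, each $f(\mathcal D_q)$ preserves $\P^0\oplus\Span\{s_q(b(t))\lambda_s:s,t\in G\}$. So the resolvents and the calculus restrict to the closure $\L^p(\VN(G))\oplus_p\Omega_{\psi,q,p}$ of this space.
\end{proof}

\section{Optimality for the heat semigroups of tori}\label{sec-sharp}

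Let $1\le n\le\infty$. Let $G$ be the free abelian group generated by the canonical basis $(e_i)$ of $H=\ell^2_n$. We take $\pi$ trivial and $b$ equal to the inclusion. Then $\M=\L^\infty(\T^n)\overline\otimes\,\Gamma_{-1}(H)$, and $(T_t)_{t\ge0}$ is the heat semigroup. We write $z_i=\lambda_{e_i}$ for the coordinate functions.

\subsection{Dependence on the degree and on the dimension}

\begin{lemma}\label{lem-example}
Suppose $1<r\le2$, and let $m\ge1$.
\begin{enumerate}
\item If $n\ge2m$, there are nonzero $x\in\P^{m-1}$ and $y\in\P^m$ with $Ax=x$, $Ay=y$ and
\begin{equation}\label{example-1}
\langle y,\Ds x\rangle=\langle y,dx\rangle\ge\tfrac12m^{\gamma_r}\norm x_r\norm y_{r^*}.
\end{equation}
\item If $n=\infty$ and $k\ge2m$, there are nonzero $\xi,\xi'\in\P^k$ with $A\xi=2\xi$, $A\xi'=2\xi'$ and
\begin{equation}\label{example-2}
|\langle\xi',\Rc\Rc^*\xi\rangle|\ge\tfrac18m^{2\gamma_r}\norm\xi_r\norm{\xi'}_{r^*}.
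\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $j\in I=\{1,\dots,m\}$, let $a_j=\frac12(c(e_j)+\i c(e_{m+j}))$. These operators satisfy the canonical anticommutation relations. They generate the algebra of matrices indexed by the subsets of $I$, with its normalized trace. In terms of matrix units, $a_j=\sum_{S\ni j}\pm E_{S\setminus\{j\},S}$. Let $x_j$ be the product of the $a_i$, $i\ne j$, in increasing order. Then
\[
x_j=\pm E_{\emptyset,I\setminus\{j\}}\pm E_{\{j\},I},\qquad a_j^*x_j=\pm E_{\{j\},I\setminus\{j\}} .
\]
Put $x=\sum_jz_jx_j$ and $y=\sum_jz_ja_j^*x_j$. Distinct factors in these products involve distinct generators, so $x\in\P^{m-1}$ and $y\in\P^m$.

At each point of the torus, $x$ is the sum of two operators of rank one and norm $\sqrt m$, while $y$ is a partial isometry of rank $m$. Thus
\[
\norm x_r\le2\sqrt m\,2^{-m/r},\qquad\norm y_{r^*}=m^{1/r^*}2^{-m/r^*}.
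\]
Since $x_j$ does not involve $c(e_j)$, we have $d^*x=0$ and $dx=\sum_jz_j(a_j+a_j^*)x_j$. As $a_j^2=0$, we get $\langle y,dx\rangle=\norm y_2^2=m2^{-m}$. This gives \eqref{example-1}.

2. Let $x',y'$ be copies of $x,y$, obtained by adding $2m$ to the indices of all generators and variables. Let $v=c(e_{2m+1})\cdots c(e_{4m})$. Right multiplication by the unitary $v$ commutes with $\Ds$. On forms in the second group of generators, it changes the degree $j$ into $2m-j$. Comparing degrees, we obtain $d^*(x'v)=(dx')v$.

Put $\xi=x\cdot x'v$ and $\xi'=y\cdot y'v$. With respect to the two groups of generators, these forms have bidegrees $(m-1,m+1)$ and $(m,m)$. Both are eigenvectors of $A$ with eigenvalue $2$. The even elements $x^*x$ and $y^*y$ commute with the second group, and the trace factorizes over the two groups. Hence $\norm\xi_r=\norm x_r^2$ and $\norm{\xi'}_{r^*}=\norm y_{r^*}^2$. Moreover,
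\[
d^*\xi=\pm x\cdot(dx')v,\qquad d^*\xi'=d^*y\cdot y'v\pm y\cdot d^*(y'v).
\]
The last term has bidegree $(m,m-1)$, so it is orthogonal to $d^*\xi$. Therefore
\[
|\langle\xi',\Rc\Rc^*\xi\rangle|=\tfrac12|\langle d^*\xi',d^*\xi\rangle|=\tfrac12|\langle d^*y,x\rangle|\,|\langle y',dx'\rangle|=\tfrac12\langle y,dx\rangle^2 .
\]
With \eqref{example-1}, this proves \eqref{example-2} for $k=2m$. For $k>2m$, multiply $\xi$ and $\xi'$ on the right by the product of $k-2m$ unused generators.
\end{proof}

\begin{prop}\label{prop-growth}
Suppose $1<p<\infty$.
\begin{enumerate}
\item If $n=\infty$, then $\norm{\sgn D_{k,p}}\ge\frac12k^{\gamma_p}$ for all $k\ge1$.
\item If $n=\infty$ and $k\ge2$, then the Hodge projection $\Rc\Rc^*$ has norm at least $\frac18\lfloor k/2\rfloor^{2\gamma_p}$ on $\Omega^k_p$. The same lower bound holds for $\norm{f(D_{k,p})}$, where $f(z)=8z^2/(2+z^2)^2$.
\item If $2\le n<\infty$, then $\norm{\sgn\Ds_p}\ge\frac12\lfloor n/2\rfloor^{\gamma_p}$.
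\item If $n=\infty$ and $p\ne2$, then the spectrum of $\Ds_p$ is $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma \ref{lem-example} with $r=\min\{p,p^*\}$. All the operators involved are symmetric. So we may test them on $x$ or $\xi$ if $p\le2$, and on $y$ or $\xi'$ if $p\ge2$.

Parts 1 and 3 follow from \eqref{example-1}, with $m=k$ and $m=\lfloor n/2\rfloor$ respectively. Part 2 follows from \eqref{example-2} with $m=\lfloor k/2\rfloor$. Indeed, $f$ is even, $f(0)=0$ and $f(\sqrt2)=1$, so $f(D_k)$ coincides with $\Rc\Rc^*$ on $\xi$ and $\xi'$ by \eqref{formula-truncated}.

For part 4, assume that $\mu$ belongs to the resolvent set of $\Ds_p$. If $u\in\P$ and $Au=u$, then $(\mu+\Ds)u=(\mu^2-1)(\mu-\Ds_p)^{-1}u$. Hence $\norm{\Ds u}_p\le C\norm u_p$ for all such $u$. This contradicts \eqref{example-1} for large $m$.
\end{proof}

\begin{remark}
Let $\mathsf N$ be the operator which multiplies $\P^j$ by $j$. For any group and any cocycle, \eqref{Riesz-damped} gives $\norm{\e^{-t\mathsf N}\sgn\Ds}_{\L^p\to\L^p}\lesssim_p1+t^{-\gamma_p}$. Integrating against $t^{\beta-1}\e^{-t}\dd t$, we see that $(1+\mathsf N)^{-\beta}\sgn\Ds$ has a dimension free bound on all of $\L^p(\M)$ for $\beta>\gamma_p$. By \eqref{example-1}, this fails for $\beta<\gamma_p$. We do not decide the case $\beta=\gamma_p>0$. We have also made no attempt to optimize the dependence of the constants on $p$.
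\end{remark}

\subsection{The angle}

The obstruction is the classical one for the Laplacian on functions.

\begin{prop}\label{prop-angle-sharp}
Suppose $1<p<\infty$, $n=\infty$ and $k\ge1$. Then $D_{k,p}$ is not bisectorial of any angle smaller than $\theta_p/2$.
\end{prop}

\begin{proof}
Assume the contrary. On $\P^0$ we have $\mu^2(\mu^2-A)^{-1}=\mu(\mu-D_k)^{-1}\mu(\mu+D_k)^{-1}$. So the operators $(1+wA)^{-1}$ are uniformly bounded on $\L^p(\T^\infty)$ for $|\arg w|\le\frac\pi2+\phi+\delta$, for some $\phi$ and $\delta$ with $\phi_p<\phi<\phi+\delta<\frac\pi2$. By \eqref{contour}, the operator $T_z$ is bounded on $\L^p(\T^\infty)$ for $|\arg z|\le\phi$. Testing on products $u(z_1)\cdots u(z_N)$ and letting $N\to\infty$, we see that $T_z$ is a contraction on $\L^p(\T)$.

Let $u(t)=\exp\big((1+\i\sqrt{p-1})\cos t\big)$. Differentiating $\norm{T_{s\zeta}u}_p^p$ at $s=0$, we obtain $\Re(\zeta w_0)\ge0$ for $|\arg\zeta|\le\phi$, where
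\[
w_0=\int_0^{2\pi}\big(|u|^{p-2}\overline u\big)'u'\dd t=\big(2(p-1)+\i(p-2)\sqrt{p-1}\big)\int_0^{2\pi}\e^{p\cos t}\sin^2t\dd t .
\]
Since $|\arg w_0|=\theta_p$, this forces $\phi\le\frac\pi2-\theta_p=\phi_p$, a contradiction.
\end{proof}

\end{document}
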